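\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Canonical connections with constant holomorphic sectional curvature]{A short proof of the Chen--Zheng theorem on canonical connections with constant holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen and Zheng proved the Chen--Nie conjecture on canonical metric connections for complex nilmanifolds with nilpotent $J$, for non-balanced Bismut torsion-parallel manifolds, and for balanced Bismut torsion-parallel threefolds. We give a short self-contained proof of their theorem. It uses no structure constants, no admissible frames, and no classification of threefolds.
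\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}

A complete K\"ahler manifold of constant holomorphic sectional curvature is covered by $\C{\mathbb P}^n$, $\C^n$ or $\C{\mathbb H}^n$. For non-K\"ahler metrics the corresponding problem is much harder, and it depends on the connection used. For the Chern connection, an old conjecture predicts that every compact example is K\"ahler or Chern flat. Known cases include surfaces \cite{BG, ADM} and complex nilmanifolds \cite{LZ}.

Let $(M^n,g)$ be a connected Hermitian manifold, with Levi-Civita, Chern and Bismut connections $\nabla$, $\nabla^c$ and $\nabla^b$. Its {\em canonical metric connections} are
$$ D^r_s=(1-s)\Big(\frac{1+r}{2}\nabla^c+\frac{1-r}{2}\nabla^b\Big)+s\nabla, \qquad (r,s)\in\Omega=\{s\neq 1\}\cup\{(0,1)\}\subset{\mathbb R}^2. $$
Those with $s=0$ are the Gauduchon connections \cite{Gauduchon}. Put
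$$ t=\frac12(1-r+rs), \qquad \kappa=t^2+\frac{s^2}{4}. $$
Then $\kappa\geq 0$, with equality only at $(r,s)=(1,0)$, the Chern connection. The set $\Gamma=\{\kappa=1\}$ is the {\em Chen--Nie curve}, and it contains the Bismut connection. The work of Chen and Nie on surfaces \cite{CN} led to the following statement, see \cite[Conjecture 5]{CZ}.

\begin{conjecture}[{\bf Chen--Nie}]
Let $M$ be compact, and let $D^r_s$ have constant holomorphic sectional curvature $c$. If $c\neq0$, then $g$ is K\"ahler. If $c=0$ and $(r,s)\notin\Gamma$, then $D^r_s$ is flat.
\end{conjecture}

A compact Hermitian manifold is a {\em complex nilmanifold} if its universal cover is a nilpotent Lie group $G$ on which $J$ and $g$ are left-invariant. Nilpotency of $J$, in the sense of \cite{CFGU}, is recalled in \S\ref{sec:proof}. The metric $g$ is {\em Bismut torsion-parallel} (BTP) if the torsion $T^b$ of $\nabla^b$ satisfies $\nabla^bT^b=0$. It is {\em balanced} if its K\"ahler form satisfies $d(\omega^{n-1})=0$. The purpose of this note is to give a simpler proof of the following result, \cite[Theorem 7]{CZ}.

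\begin{theorem}[{\bf Chen--Zheng}]\label{thm}
Let $(M^n,g)$ be a compact Hermitian manifold, let $(r,s)\in\Omega$, and suppose that $D^r_s$ has constant holomorphic sectional curvature $c$.
\begin{enumerate}
\item If $M$ is a complex nilmanifold with nilpotent $J$, then $c=0$, $G$ is a complex Lie group, and $g$ is Chern flat. If moreover $D^r_s\neq\nabla^c$, then $G$ is abelian and $M$ is finitely covered by a flat complex torus.
\item If $g$ is BTP and not balanced, then $c=0$ and $(r,s)\in\Gamma$.
\item If $n=3$ and $g$ is BTP, balanced and not K\"ahler, then $c=0$, $(r,s)=(1,0)$, $g$ is Chern flat, and $M$ is a compact quotient of $\mathrm{SO}(3,\C)$ with its standard metric.
\end{enumerate}
\end{theorem}

In (3), ``quotient'' is understood at the level of universal covers. The standard metric is the left-invariant one defined by a positive multiple of $\tr(AB^*)$ on $\mathfrak{so}(3,\C)$.

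In \cite{CZ}, part (1) is proved by expanding the Bismut curvature in structure constants and running an induction, following the Bismut case in \cite{CZ1}. Part (2) rests on the admissible frames of Zhao and Zheng \cite{ZZ}. Part (3) rests on their classification of balanced BTP threefolds \cite{ZZ1}, whose three types are examined in turn. The same tools were used for the Chern connection in \cite{CZ2}. Later papers treat BTP manifolds of every dimension, either for the Chern connection \cite{WZ, Wang} or for the Bismut connection with $c\neq 0$ \cite{CZ3}. We know of no other proof of Theorem \ref{thm} for all $(r,s)$.

Our proof of (1) evaluates the curvature on just two kinds of vectors: central ones, and those orthogonal to $[\g^{1,0},\g^{0,1}]$. Part (2) follows by taking a trace in one curvature formula. In (3), the whole classification is replaced by the single identity (\ref{eq:key}), in which three non-negative terms add up to zero.

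Several ingredients are known, and we prove them here to keep the argument complete. Lemma \ref{lem1} is equivalent to \cite[(5)]{CZ}; see also \cite{CN, BS}. The formula in Lemma \ref{lem2} is a special case of \cite[Lemma 14]{CZ}, and the BTP identities behind it appear in \cite{ZZ}. The normal form for the torsion of a balanced threefold is due to Zhou and Zheng \cite{ZhouZ}. The idea of using that the Bismut curvature acts by derivations of the Chern torsion is taken from Wang and Zheng \cite{WZ4, WZ}, and relations similar to (\ref{eq:add}) occur in \cite{CZ3}. The last steps of (3), from K\"ahler symmetries to flatness to a Lie group, are as in \cite[\S 3]{WZ} and \cite{Boothby}.

\section{Preliminaries}

We extend $g=\langle\,,\rangle$ bilinearly over $\C$, and write $(x,y)=\langle x,\bar y\rangle$ and $|x|^2=(x,x)$. The letters $X,Y,Z$ denote vectors of type $(1,0)$. For a connection $D$, put $R^D_{xy}=[D_x,D_y]-D_{[x,y]}$ and $R^D_{xyzw}=\langle R^D_{xy}z,w\rangle$. Its holomorphic sectional curvature is $R^D_{X\bar XX\bar X}/|X|^4$. If its torsion $T^D$ is $D$-parallel, the first Bianchi identity reads
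\begin{equation}\label{eq:Bianchi}
{\mathfrak S}\,R^D_{xy}z={\mathfrak S}\,T^D(T^D(x,y),z),
\end{equation}
where ${\mathfrak S}$ is the cyclic sum over $x,y,z$.

Let $T$ be the Chern torsion, so that $T(X,\bar Y)=0$ and $T(X,Y)$ has type $(1,0)$. Let $T_X=T(X,\cdot)$, an endomorphism of $T^{1,0}M$. Denote its adjoint by $T_X^*$, and put
$$ u_X=T_X^*X. $$
The metric is K\"ahler if and only if $T=0$, and balanced if and only if $\tr T_X=0$ for all $X$. The standard formulas relating the three connections (see \cite{Gauduchon} or \cite[\S 2]{ZZ}) are $\nabla=\nabla^b-\frac12T^b$ and $\nabla^b=\nabla^c+\gamma$, where
\begin{equation}\label{eq:gamma}
\gamma_XY=T^b(X,Y)=-T_XY,\qquad \gamma_{\bar X}Y=T_X^*Y,\qquad T^b(\bar X,Y)=T_X^*Y-\overline{T_Y^*X}.
\end{equation}

\begin{lemma}\label{lem1}
On any Hermitian manifold, $D=D^r_s$ satisfies $R^D_{X\bar XX\bar X}=R^c_{X\bar XX\bar X}-\kappa|u_X|^2$.
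\end{lemma}

\begin{proof}
The tensor $S=D-\nabla^c=(t+\frac s2)\gamma-\frac s2T^b$ is real, and each $S_x$ is skew-symmetric. By (\ref{eq:gamma}),
$$ S_XX=0,\qquad S_{\bar X}X=t\,u_X+\frac s2\,\overline{u_X}. $$
Since $T(X,\bar X)=0$, we have
$$ R^D_{X\bar X}-R^c_{X\bar X}=(\nabla^c_XS)_{\bar X}-(\nabla^c_{\bar X}S)_X+[S_X,S_{\bar X}]. $$
Apply this to $X$ and pair with $\bar X$. As $\nabla^c$ preserves types, the identities $S_XX=0$ and $S_{\bar X}\bar X=0$ also hold for the covariant derivatives of $S$. Hence the first two terms contribute nothing. The last one contributes $-\langle S_{\bar X}X,S_X\bar X\rangle=-|S_{\bar X}X|^2=-\kappa|u_X|^2$.
\end{proof}

The Bismut connection has $\kappa=1$. So the hypothesis of Theorem \ref{thm} can be written in either of the forms
\begin{equation}\label{eq:H}
R^c_{X\bar XX\bar X}=c|X|^4+\kappa|u_X|^2,\qquad R^b_{X\bar XX\bar X}=c|X|^4+(\kappa-1)|u_X|^2.
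\end{equation}

If $g$ is BTP, then $\nabla^bT=0$ by (\ref{eq:gamma}). In this case the Bianchi identity lets us polarize (\ref{eq:H}).

\begin{lemma}\label{lem2}
Let $g$ be BTP. Then $T$ is a Lie bracket on each $T^{1,0}_pM$. If (\ref{eq:H}) holds, then
\begin{equation}\label{eq:bis}
\begin{split}
4R^b_{X\bar XY\bar Y}={}&2c\big(|X|^2|Y|^2+|(X,Y)|^2\big)+(\kappa+1)\big(|T_X^*Y|^2+|T_Y^*X|^2\big)\\
&-2|T_XY|^2+2(\kappa-3)\re(u_X,u_Y).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Since $T^b$ is totally skew-symmetric, (\ref{eq:Bianchi}) becomes
\begin{equation}\label{eq:sigma}
{\mathfrak S}\,R^b_{xyzw}={\mathfrak S}\,\langle T^b(x,y),T^b(z,w)\rangle.
\end{equation}
The right side is a $4$-form $\sigma$. Thus $R^b-\frac13\sigma$ has the symmetries of a Riemannian curvature tensor, and so $R^b_{xyzw}=R^b_{zwxy}$. As $\nabla^b$ preserves types, $R^b_{xyXY}=0$, and therefore $R^b_{XY}=0$. Now (\ref{eq:Bianchi}) for $X,Y,Z$ is the Jacobi identity for $T$.

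Write $m=|T_X^*Y|^2+|T_Y^*X|^2$ and $q=2\re(u_X,u_Y)$. By (\ref{eq:gamma}), the identity (\ref{eq:sigma}) for $X,\bar X,Y,\bar Y$ reads
$$ R^b_{X\bar XY\bar Y}-R^b_{Y\bar XX\bar Y}=-q+m-|T_XY|^2. $$
Next, replace $X$ by $X+\lambda Y$ in the second equation of (\ref{eq:H}). We have $u_{X+\lambda Y}=u_X+\lambda T_X^*Y+\bar\lambda T_Y^*X+\lambda\bar\lambda u_Y$, so the coefficients of $\lambda\bar\lambda$ give
$$ 2R^b_{X\bar XY\bar Y}+2R^b_{Y\bar XX\bar Y}=2c\big(|X|^2|Y|^2+|(X,Y)|^2\big)+(\kappa-1)(m+q). $$
Adding twice the former equation to the latter yields (\ref{eq:bis}).
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

Let $\g$ be the Lie algebra of $G$. By definition \cite{CFGU}, $J$ is {\em nilpotent} if the ascending series of $J$-invariant ideals
$$ {\mathfrak a}_0=0,\qquad {\mathfrak a}_k=\{x\in\g \,:\, [x,\g]+[Jx,\g]\subset{\mathfrak a}_{k-1}\} $$
reaches $\g$. In that case ${\mathfrak a}_1\neq0$.

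\begin{proof}[{\bf Proof of Theorem \ref{thm} for nilmanifolds}]
We work with left-invariant fields. Put $V=\g^{1,0}$ and $V_k={\mathfrak a}_k^{1,0}$. Let $W\subset V$ be the span of the values of the sesquilinear map $B(X,Y)=[\bar Y,X]^{1,0}$. Since $T(\bar Y,X)=0$ and $\nabla^c$ is metric,
\begin{equation}\label{eq:Chern}
\nabla^c_{\bar Y}X=B(X,Y),\qquad (\nabla^c_YX,Z)=-(X,B(Z,Y)).
\end{equation}

First take $0\neq Z\in V_1$. It is central, so $\nabla^c_Z$ and $\nabla^c_{\bar Z}$ vanish on $V$ by (\ref{eq:Chern}), and hence $R^c_{Z\bar Z}=0$. Also $(T_ZY,Z)=-(\nabla^c_YZ,Z)=(Z,B(Z,Y))=0$ for all $Y$, that is, $u_Z=0$. By (\ref{eq:H}), $c=0$.

Next take $X\in W^\perp$. By (\ref{eq:Chern}), $\nabla^c_YX=0$ and $\nabla^c_{\bar Y}X\perp X$ for all $Y$. Therefore $R^c_{X\bar XX\bar X}=(\nabla^c_X\nabla^c_{\bar X}X,X)=-|B(X,X)|^2$, and (\ref{eq:H}) becomes
\begin{equation}\label{eq:nil}
|B(X,X)|^2+\kappa|u_X|^2=0\qquad\text{for all } X\in W^\perp.
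\end{equation}
By polarization, $B$ vanishes on $W^\perp\times W^\perp$. So $W$ is spanned by $B(W,V)$ and $B(V,W)$. Consequently $W\subset V_k$ implies $W\subset V_{k-1}$, and it follows that $W=0$.

This says that $[V,\overline V]=0$, so $G$ is a complex Lie group. By (\ref{eq:Chern}), all left-invariant fields are $\nabla^c$-parallel. Hence $g$ is Chern flat and $T(X,Y)=-[X,Y]$. If $\kappa>0$, then (\ref{eq:nil}) gives $T_X^*X=0$ on $W^\perp=V$, so $T=0$ by polarization. Thus $G$ is abelian, and by Bieberbach's theorem $M$ is finitely covered by a flat complex torus.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm} for non-balanced BTP manifolds}]
Define a vector field $\chi\neq0$ of type $(1,0)$ by $(X,\chi)=\tr T_X$. It is $\nabla^b$-parallel, so $R^b_{X\bar X\chi\bar\chi}=0$. By the Jacobi identity, $T_{T(X,Y)}=[T_X,T_Y]$, which is traceless. So $\chi$ is orthogonal to the image of $T$, that is, $T_X^*\chi=0$ for all $X$. Formula (\ref{eq:bis}) with $Y=\chi$ thus reduces to
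$$ 0=2c\big(|X|^2|\chi|^2+|(X,\chi)|^2\big)+(\kappa+1)|T_\chi^*X|^2-2|T_\chi X|^2. $$
Taking $X=\chi$ gives $c=0$. Summing over $X$ in a unitary basis then gives $(\kappa-1)\tr(T_\chi^*T_\chi)=0$. But $T_\chi\neq0$, since $\tr T_\chi=|\chi|^2$. Hence $\kappa=1$, that is, $(r,s)\in\Gamma$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm} for balanced BTP threefolds}]
Fix any $p\in M$. Since $T$ is parallel and $g$ is not K\"ahler, $T\neq0$ at $p$. There is a unitary basis $e_1,e_2,e_3$ of $T^{1,0}_pM$ such that, for $(ijk)$ cyclic,
\begin{equation}\label{eq:normal}
T(e_j,e_k)=a_ie_i,\qquad a_1\geq a_2\geq a_3\geq0,\quad a_1>0.
\end{equation}
Indeed, in any unitary basis write $T(e_j,e_k)=\sum_\ell A_{i\ell}e_\ell$. Then $A_{kj}-A_{jk}=\tr T_{e_i}=0$, so $A$ is symmetric. By Takagi's factorization \cite[Corollary 4.4.4]{HJ}, there is a unitary $P$ such that $PA\,{}^tP$ is diagonal with non-negative, non-increasing entries. A unitary change of basis $e\mapsto Ue$ replaces $A$ by $(\det U)\,\overline UA\,{}^t\overline U$, and $U=(\det P)\overline P$ gives (\ref{eq:normal}).

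Let $\rho_{ik}=R^b_{e_i\bar e_ie_k\bar e_k}$. For distinct $i,j,k$ we have $u_{e_i}=0$, $|T_{e_i}^*e_k|=a_k$ and $|T_{e_i}e_k|=a_j$. So (\ref{eq:bis}) gives
\begin{equation}\label{eq:rho}
\rho_{ii}=c,\qquad 4\rho_{ik}=2c+(\kappa+1)(a_i^2+a_k^2)-2a_j^2.
\end{equation}
Since $\nabla^bT=0$, the operator $E=R^b_{e_i\bar e_i}$ is a derivation of $T$. In particular $a_1Ee_1=T(Ee_2,e_3)+T(e_2,Ee_3)$. Taking $e_1$-components and dividing by $a_1$, we get
\begin{equation}\label{eq:add}
\rho_{i1}=\rho_{i2}+\rho_{i3},\qquad i=1,2,3.
\end{equation}
Substitute (\ref{eq:rho}) into the case $i=1$. The constant $c$ cancels, and what remains is
\begin{equation}\label{eq:key}
\kappa\,(2a_1^2+a_2^2+a_3^2)+(a_1^2-a_2^2)+(a_1^2-a_3^2)=0.
\end{equation}
All three terms are non-negative. Hence $\kappa=0$, that is, $(r,s)=(1,0)$, and the $a_i$ have a common value $a>0$. Then $\rho_{21}=\rho_{23}$, so the case $i=2$ of (\ref{eq:add}) gives $c=\rho_{22}=0$.

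It remains to identify $M$. The matrix of each $T_{e_i}$ is now real and skew-symmetric. So by (\ref{eq:gamma}), both $\gamma_{e_i}$ and $\gamma_{\bar e_i}$ act on $T^{1,0}_pM$ as $-T_{e_i}$, which is a derivation of $T$ by the Jacobi identity. As $p$ is arbitrary, $\nabla^cT=\nabla^bT=0$. The Chern curvature has type $(1,1)$, so (\ref{eq:Bianchi}) for $X,\bar Y,Z$ reads $R^c_{X\bar Y}Z=R^c_{Z\bar Y}X$. Thus $R^c$ has the K\"ahler symmetries. Since $R^c_{X\bar XX\bar X}=0$ by (\ref{eq:H}), polarization gives $R^c=0$.

The basis $e$ therefore extends to a $\nabla^c$-parallel unitary frame on the universal cover $\widetilde M$. As $T$ is parallel, this frame satisfies
$$ [e_j,e_k]=-a\,e_i\quad\text{for $(ijk)$ cyclic},\qquad [e_i,\bar e_\ell]=0\quad\text{for all } i,\ell. $$
These are the relations of a scaled standard basis of $\mathfrak{so}(3,\C)$. The real constant linear combinations of the $e_i$ and $\bar e_i$ are complete vector fields, because they have constant length and $M$ is compact. A simply connected manifold framed by a Lie algebra of complete vector fields is the corresponding simply connected Lie group, and the fields are left-invariant \cite[Chapter 3, \S 8]{Sharpe}. Hence $\widetilde M$ is the universal cover of $\mathrm{SO}(3,\C)$ with its standard metric.
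\end{proof}

\end{document}
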